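\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\CC{\mathbb C}\def\PP{\mathbb P}\def\QQ{\mathbb Q}
\def\BO{\mathbb O}\def\BS{\mathbb S}
\def\fg{\mathfrak g}\def\fh{\mathfrak h}\def\fn{\mathfrak n}
\def\fp{\mathfrak p}\def\fsl{\mathfrak{sl}}\def\fso{\mathfrak{so}}
\def\cT{\mathcal T}\def\Id{\mathrm{Id}}\def\one{\mathbf 1}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\begin{document}

\title{A short proof of the Landsberg--Manivel construction\\
and classification of complex simple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that the two algorithms of Landsberg and Manivel
produce the minuscule and the fundamental adjoint varieties, and so construct
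and classify the complex simple Lie algebras. A comparison of three integers
replaces the verification of Jacobi identities and the analysis of Casimir
operators.
\end{abstract}

\section{Overview}

Landsberg and Manivel \cite{LM} gave two algorithms that turn a homogeneous
variety $Y\subset\PP T$ into a larger one by an explicit rational map. Let
$c(Y)$ be the codimension in $\Lambda^2T$ of the span of the tangent lines of
$Y$. The first algorithm applies when $c(Y)=0$ and yields the minuscule
varieties. The second applies when $c(Y)=1$ and yields the fundamental
adjoint varieties. The existence and the classification of the complex simple
Lie algebras follow.

Their proof defines a bracket by hand, once for each algorithm, and decides
the Jacobi identity by studying the Casimir operator on $\Lambda^2T$. It
identifies the outputs through their projective differential invariants,
using the results of \cite{LM0} on lines and fundamental forms.

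\smallskip

We start instead from a graded Lie algebra $\fg$, with $\fg_1=T$, that exists
for formal reasons whether or not $Y$ is admissible. The only question is its
size. If $a(Y)$ is the codimension of the second osculating space of $Y$, a
single commutator computation gives
$$a(Y)\le\dim\fg_2\le c(Y).$$
Differentiating along curves in $Y$ shows that $c(Y)\le a(Y)$ when
$a(Y)\le1$. So the three integers agree as soon as one of them is at most
one. This handles both directions of both algorithms at once. The rational
maps are then read off from the relations $y^2=0$, $y\in\hat Y$, and the list
of outputs comes from two additive numerical invariants.

\smallskip

Several ingredients are known, and we reprove each in the form we need.
Generating a graded Lie algebra from its three middle terms is an idea of Kac
\cite{K1}, applied to general representations by Rubenthaler \cite{R}; the
proof of Lemma \ref{exist} follows \cite[\S1.2]{K2}. Hwang and Mok related
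tangent lines to second osculating spaces \cite{HM1}, and to the Serre
relations of a given simple Lie algebra \cite{HM2}. Lemma \ref{long} and the
description of secant ideals in \S5 are in \cite[\S2]{LM0}. Lemma
\ref{module} is Harish-Chandra's presentation of an irreducible module
\cite[\S21.4]{H}, which also underlies \cite[\S3]{LM0}. The polynomial
$z^2-q$ of \S6 appears in Mukai's note \cite{M}, the geometry of $q$ is
studied by Kaji and Yasukura \cite{KY}, and Fu and Hwang \cite{FH} study
linear systems stable under Heisenberg translations. Dillon \cite{D} extends
the minuscule algorithm to other gradings. Her Lemma 1, checked from tables
of roots, already ties $\fg_2$ to weights of $T$ lying three roots below the
highest one. Our contribution is the two-sided comparison above and the short
route it gives to the theorems.

We assume only the general theory of semisimple Lie algebras \cite{H}: roots,
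highest weights, complete reducibility, the Poincar\'e--Birkhoff--Witt (PBW)
theorem, and the fact that the Dynkin diagram determines the algebra. We use
neither the classification of root systems nor Serre's existence theorem, and
no result of \cite{LM} or \cite{LM0}.

\section{Statements of main results}

For a simple Lie algebra with a chosen base, let $\theta$ be the highest root
and $m_\alpha(\beta)$ the coefficient of a simple root $\alpha$ in $\beta$.
Recall that there are at most two root lengths, and that $\theta$ is long and
involves every simple root. We normalize $(\theta,\theta)=2$. Then
\begin{equation}\label{roots}
(\gamma,\beta)\in\{0,\pm1\}\quad\text{for every long root $\gamma$ and every
root $\beta\ne\pm\gamma$.}
\end{equation}
As in \cite{LM}, a simple root $\alpha$ is called {\em minuscule} if
$m_\alpha(\theta)=1$. Such a root is long, because the coefficient of
$\alpha^\vee$ in $\theta^\vee$ is the integer
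$m_\alpha(\theta)(\alpha,\alpha)/2$.

\begin{defi}
A {\em minuscule variety} is the closed orbit in $\PP V_\omega$, where
$\omega$ is the fundamental weight attached to a minuscule root. A {\em
generalized minuscule variety} is a Segre product of Veronese re-embeddings
$$Y=v_{d_1}(X_1)\times\cdots\times v_{d_r}(X_r)\subset\PP T$$
of minuscule varieties $X_j$, where $T$ is the span of the affine cone
$\hat Y$. We allow $r=0$, in which case $Y$ is a point. The {\em adjoint
variety} of a simple Lie algebra $\fg$ is the closed orbit in $\PP\fg$. It is
{\em fundamental} if $\theta$ is a fundamental weight.
\end{defi}

We write $\cT(Y)\subset\PP\Lambda^2T$ for the variety of tangent lines of
$Y$, $c(Y)$ for the codimension of its span, and $\tau(Y)\subset\PP T$ for
the union of these lines. The closure of the union of the spans of $k$ points
of $Y$ is $\sigma_k(Y)$, with $\sigma_0(Y)=\emptyset$. The space of forms of
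degree $k$ vanishing on a set $S$ is $I_k(S)$. In a list of coordinates, a
vector space stands for any of its bases. Varieties are considered up to
projective equivalence.

\subsection{Minuscule case}

\noindent{\bf The minuscule algorithm.} An input is a product $Y$ as above
whose factors $X_j$ are earlier outputs. It is {\em admissible} if $c(Y)=0$.
In that case let $d$ be the least integer with $\sigma_d(Y)=\PP T$. The {\em
output} is the closure of the image of the rational map on
$\PP(\CC\oplus T)$ given by
$$[x_0,x]\mapsto[x_0^d,\ x_0^{d-1}T^*,\ x_0^{d-2}I_2(Y),\
x_0^{d-3}I_3(\sigma_2(Y)),\ \dots,\ I_d(\sigma_{d-1}(Y))].$$
The initial input is a point. Its output is $\PP^1$, and we count runs from
there.

\begin{theo}\label{tmin}
A variety is minuscule if and only if the minuscule algorithm produces it.
\end{theo}

\begin{theo}\label{teff}
The outputs are the varieties $X$ in the table of \S3.1. From the sixth run
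on, the algorithm only continues five infinite series.
\end{theo}

\subsection{Adjoint case}

\noindent{\bf The adjoint algorithm.} An input is a generalized minuscule
variety $Y\subset\PP T$. It is {\em admissible} if $c(Y)=1$. In that case let
$\Omega$ be a nonzero two-form on $T$ that vanishes on $\cT(Y)$. We will show
that $\tau(Y)$ is a quartic hypersurface whose equation $q$ can be scaled so
that
\begin{equation}\label{norm}
q(y+y')=\Omega(y,y')^2\qquad\text{for all }y,y'\in\hat Y.
\end{equation}
The {\em output} is the closure of the image of the rational map that sends
$[x_0,x,z]\in\PP(\CC\oplus T\oplus\CC)$ to
$$[x_0^4,\ x_0^3T^*,\ x_0^3z,\ x_0^2I_2(Y),\
2x_0^2z\,\Omega(u,x)-x_0\partial_uq(x),\ x_0^2z^2-q(x)],$$
where $u$ runs through a basis of $T$.

\begin{rema}
This is the map of \cite{LM}, where the space of derivatives of $q$ is
denoted $I_3(\tau(Y)_{sing})$. We have written out the constants, and the
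pairing of linear with cubic forms, which are implicit there.
\end{rema}

\begin{theo}\label{tadj}
The adjoint algorithm is well defined. A variety is a fundamental adjoint
variety if and only if this algorithm produces it.
\end{theo}

\begin{theo}\label{tclass}
The simple Lie algebras with fundamental adjoint representation are $\fso_m$
for $m\ge7$, and one algebra of each of the types $G_2,F_4,E_6,E_7,E_8$. The
remaining simple Lie algebras are those of types $A_m$ and $C_m$.
\end{theo}

\section{Examples}

In \S4 we attach to $Y$ an integer $\ell(Y)$, the length of its osculating
filtration, and a rational number $e(Y)$. The following rules, proved at the
end of \S5, are enough to run both algorithms.

\begin{prop}\label{rules}
Let $Y$ be a generalized minuscule variety.
\begin{enumerate}
\item $\ell(Y)=\sum d_j\ell(X_j)$ and $e(Y)=\sum d_je(X_j)$.
\item If $Y$ is not a point, then $e(Y)<\ell(Y)\le2e(Y)$, with equality if
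and only if the module $T$ is self-dual.
\item $c(Y)=0$ if and only if $\ell(Y)\le2$, and $c(Y)=1$ if and only if
$\ell(Y)=2e(Y)=3$.
\item If $c(Y)=0$ and $X$ is the output, then $e(X)=1/(2-e(Y))$, and
$\ell(X)$ is the largest $k$ with $I_k(\sigma_{k-1}(Y))\ne0$.
\item In both algorithms, the Dynkin diagram of the output is obtained by
joining a new long node to the marked node of each $X_j$ by a $d_j$-fold
edge. The new node becomes the marked one.
\end{enumerate}
\end{prop}

\subsection{Minuscule case}

We use the names of \cite{LM} for the varieties attached to marked diagrams.
In particular $\QQ^m$ is the smooth quadric of dimension $m$, so that
$\QQ^3=G_{Lag}(2,4)$ and $\QQ^4=G(2,4)$.
$$\begin{array}{ll|cccc}
Y&&X&\fg&\ell(X)&e(X)\\ \hline
\PP^{m-1}&m\ge1&\PP^m&A_m&1&m/(m+1)\\
\PP^{k-1}\times\PP^{m-1}&2\le k\le m&G(k,k+m)&A_{k+m-1}&k&km/(k+m)\\
v_2(\PP^{m-1})&m\ge2&G_{Lag}(m,2m)&C_m&m&m/2\\
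G(2,m)&m\ge5&\BS_m&D_m&\lfloor m/2\rfloor&m/4\\
\QQ^m&m\ge3&\QQ^{m+2}&\fso_{m+4}&2&1\\
\BS_5&&\BO\PP^2&E_6&2&4/3\\
\BO\PP^2&&G_w(\BO^3,\BO^6)&E_7&3&3/2
\end{array}$$

\begin{proof}[Proof of Theorem \ref{teff}]
Rules 1, 4 and 5 give the diagrams and the values of $e$. Rule 4 gives $\ell$
in the first five rows. This is clear when $Y$ is a projective space or a
quadric. In rows two to four, $Y$ consists of the general, symmetric or skew
matrices of least nonzero rank. The minors (in the skew case, the Pfaffians)
of degree $j$ vanish on $\sigma_{j-1}(Y)$, and when there are none,
$\sigma_{j-1}(Y)=\PP T$.

In row six, rule 2 gives $4/3<\ell\le8/3$, so $\ell=2$. In row seven the
diagram has no nontrivial automorphism, so every module is self-dual and
$\ell=2e=3$.

Now form from the column $X$ all products $Y$ with $\ell(Y)\le2$. We get a
point, the projective spaces, their products in pairs, their quadratic
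Veronese embeddings, and the entries with $\ell=2$. This is exactly the
column $Y$, so the table is complete by rule 3 and induction. The first five
runs produce successively $\PP^2$, $G(2,5)$, $\BS_5$, $\BO\PP^2$ and
$G_w(\BO^3,\BO^6)$, and the sixth rejects the last of these.
\end{proof}

\subsection{Adjoint case}

By rules 1--3, $Y$ is admissible exactly when $\sum d_j\ell(X_j)=3$ and every
factor has $\ell=2e$. According to the table, the available factors are
$\PP^1$, of length one, the quadrics $\QQ^m$ with $m\ge3$, of length two, and
four varieties of length three. With $\QQ^1=v_2(\PP^1)$ and
$\QQ^2=\PP^1\times\PP^1$, the complete list is therefore
$$\begin{array}{c|cccccc}
Y&v_3(\PP^1)&\PP^1\times\QQ^m\ (m\ge1)&G_{Lag}(3,6)&G(3,6)&\BS_6&
G_w(\BO^3,\BO^6)\\ \hline
\fg&G_2&\fso_{m+6}&F_4&E_6&E_7&E_8
\end{array}$$
where the second row comes from rule 5.

\section{Local differential geometry}

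Let $Y\subset\PP T$ be generalized minuscule. Let $\fh_j$, $\zeta_j$ and
$\omega_j$ be the Lie algebra, minuscule root and fundamental weight of
$X_j$. Put $\fh=\bigoplus\fh_j$, with simply connected group $H$. Then $T$ is
the irreducible $\fh$-module of highest weight $\lambda=\sum d_j\omega_j$,
and $Y=H[v]$ for a highest weight vector $v$.

Let $h'$ be the element of the Cartan subalgebra of $\fh$ on which the
$\zeta_j$ equal $1$ and the other simple roots vanish. Since the $\zeta_j$
are minuscule, it splits $\fh$ into eigenspaces
$\fh^-\oplus\fh^0\oplus\fh^+$ with eigenvalues $-1,0,1$. Set
$$e(Y)=\lambda(h'),\qquad\fg_0=\fh\oplus\CC\,\Id\subset\mathfrak{gl}(T),
\qquad h=h'+(2-e(Y))\,\Id.$$
By PBW,
$$T=T^0\oplus\cdots\oplus T^{\ell},\qquad T^k=(\fh^-)^kv\ne0,$$
and $h$ acts on $T^k$ by $2-k$. This defines $\ell=\ell(Y)$.

The algebra $\fh^-$ is abelian and $\exp(\fh^-)[v]$ is open in $Y$. So
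$T^0\oplus T^1$ is the tangent space to $\hat Y$ at $v$, and
$T^0\oplus T^1\oplus T^2$ is the {\em second osculating space} $O_v$, spanned
by the derivatives of order at most two of curves in $\hat Y$ through $v$.
Its codimension is
$$a(Y)=\dim(T^3\oplus\cdots\oplus T^\ell).$$

\begin{lemm}\label{upper}
If $a(Y)\le1$, then $c(Y)\le a(Y)$, and every nonzero two-form vanishing on
$\cT(Y)$ is nondegenerate.
\end{lemm}

\begin{proof}
The two-forms vanishing on $\cT(Y)$ form a space of dimension $c(Y)$. For
such a form $\eta$ and a curve $y(t)$ in $\hat Y\setminus0$ we have
\begin{equation}\label{osc}
\eta(y,\dot y)=0\quad\text{and, by differentiation,}\quad\eta(y,\ddot y)=0.
\end{equation}
Hence $\eta(y,\cdot)\in O_y^\perp$. If $a(Y)=0$, this forces $\eta=0$.

Suppose $a(Y)=1$ and $\eta\ne0$. Then $\eta(y,\cdot)$ spans the line
$O_y^\perp$ for general $y$. By continuity, the image of $\eta:T\to T^*$
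contains all the lines $O_y^\perp$. They span an $H$-submodule of $T^*$,
which must be $T^*$, so $\eta$ is nondegenerate. Every pencil of square
matrices has a singular member, so $c(Y)\le1$.
\end{proof}

\section{Proof of the minuscule case}

\noindent{\bf Strategy.} We define a class of graded Lie algebras that
contains every simple Lie algebra graded by a long simple root, and has a
member for every $Y$. We then find the members with $\dim\fg_2\le1$.
Everything up to Lemma \ref{module} serves for the adjoint case as well.

\begin{defi}
An {\em extension} of $Y$ is a $\mathbb Z$-graded Lie algebra $\fg$, possibly
of infinite dimension, whose term of degree zero is $\fg_0$ and such that
\begin{itemize}
\item[(a)] $\fg_1=T$ and $\fg_{-1}=T^*$ as $\fg_0$-modules, and they generate
$\fg_{>0}$ and $\fg_{<0}$ respectively;
\item[(b)] $[v,v^*]=h$ for some lowest weight vector $v^*\in T^*$;
\item[(c)] no nonzero ideal is contained in $\bigoplus_{|k|\ge2}\fg_k$.
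\end{itemize}
\end{defi}

By (a), $\Id$ acts on $\fg_k$ by $k$, so every ideal is graded.

\medskip\noindent{\bf Analysis of a long root grading.}

\begin{lemm}\label{long}
Let $\alpha$ be a long simple root of a simple Lie algebra $\fg$, and give
the root space of $\beta$ the degree $-m_\alpha(\beta)$. Then $\fg$ is an
extension of a generalized minuscule variety $Y$, and the $\fh_j$ have
smaller rank than $\fg$.
\end{lemm}

\begin{proof}
The term of degree zero is the sum of a one-dimensional center and of simple
algebras $\fh_j$, one for each component of the diagram with $\alpha$
removed. The simple root vectors generate all positive root vectors, and
similarly for negative ones. Hence $\fg_{\pm1}$ generate $\fg_{>0}$ and
$\fg_{<0}$, and the $\fh$-module $T=\fg_1$ is generated by a root vector $v$
of $-\alpha$. This is a highest weight vector, so $T$ is irreducible. The
Killing form identifies $\fg_{-1}$ with $T^*$.

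Let $\theta_j$ be the highest root of $\fh_j$. By (\ref{roots}),
$$1\ge-(\alpha,\theta_j)=\sum_\zeta m_\zeta(\theta_j),$$
where $\zeta$ runs over the neighbors of $\alpha$ in the diagram of $\fh_j$.
So there is exactly one neighbor $\zeta_j$, and it is minuscule for $\fh_j$.
The highest weight of $T$ is $\sum d_j\omega_j$ with
$d_j=-\alpha(\zeta_j^\vee)\ge1$. Finally, $-\alpha^\vee$ acts on $v$ by $2$,
the $\zeta_j$ equal $1$ on it, and the other simple roots of $\fh$ vanish on
it. Thus $-\alpha^\vee=h$, and (b) holds with $v^*$ a root vector of
$\alpha$. Condition (c) holds because $\fg$ is simple.
\end{proof}

\noindent{\bf Construction of the Lie algebra.}

\begin{lemm}\label{exist}
Every generalized minuscule variety has an extension.
\end{lemm}

\begin{proof}
Choose a lowest weight vector $v^*\in T^*$ with $\langle v^*,v\rangle=1$.
Transposing the action of $\fh_j$ by means of its Killing form gives an
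equivariant map $T\otimes T^*\to\fh_j$. It sends $v\otimes v^*$ to the
element dual to $d_j\omega_j$, a nonzero multiple of the $\fh_j$-component of
$h$. A linear combination of these maps and of the natural pairing is
therefore a $\fg_0$-equivariant map $B:T\otimes T^*\to\fg_0$ with
$B(v,v^*)=h$.

On the tensor algebra of $T$, let $A\in\fg_0$ act in the natural way, let
$x\in T$ act by left multiplication, and let $\xi\in T^*$ act by the
recursion
$$\xi(1)=0,\qquad\xi(x\otimes s)=x\otimes\xi(s)-B(x,\xi)s.$$
Then $[x,\xi]=B(x,\xi)$. The definitions are equivariant, so $[A,x]$ and
$[A,\xi]$ are the operators attached to $Ax$ and $A\xi$. Clearly $\fg_0$ and
$T$ act faithfully. So does $T^*$, because it is irreducible and $B\ne0$.

Let $L_+$ and $L_-$ be the Lie algebras of operators generated by $T$ and
$T^*$. By induction on the length of brackets,
$L=L_-\oplus\fg_0\oplus L_+$ is stable under bracketing with $T$, $\fg_0$ and
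$T^*$. It is thus a graded Lie algebra satisfying (a) and (b). To obtain (c),
divide by the sum of the ideals contained in $\bigoplus_{|k|\ge2}L_k$.
\end{proof}

\begin{prop}\label{key}
Every extension $\fg$ of $Y$ satisfies
$$a(Y)\le\dim\fg_2\le c(Y).$$
If one of these integers is at most $1$, then all three are equal, and $\fg$
is a finite-dimensional simple Lie algebra, graded by $-m_\alpha$ for a
simple root $\alpha$. If the common value is $0$, then $\alpha$ is minuscule.
If it is $1$, then $\theta$ is the fundamental weight attached to $\alpha$.
\end{prop}

\begin{proof}
For $w\in T^k$, condition (b) gives
\begin{equation}\label{comm}
[v^*,[v,w]]=(k-2)w+[v,[v^*,w]].
\end{equation}
The element $[v^*,w]\in\fg_0$ has eigenvalue $-k$ under $h$, so it vanishes
for $k\ge2$. Hence $\operatorname{ad}v$ is injective on
$T^3\oplus\cdots\oplus T^\ell$. This is the first inequality.

Now let $k=1$, and write $w=Av$ with $A\in\fh^-$. Since $Av^*=0$, we have
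$[v^*,w]=[A,-h]=-A$, and the right side of (\ref{comm}) is $-w+w=0$. So
$[v,w]$ commutes with $v^*$. It also commutes with $\fh^+$, which kills $v$
and maps $w$ into $\CC v$. Hence it commutes with $T^*=U(\fh^+)v^*$. By PBW
the ideal it generates lies in $\fg_{\ge2}$, so $[v,w]=0$ by (c). The kernel
of the surjection $\Lambda^2T\to\fg_2$ is $H$-stable and contains
$v\wedge T^1$, so it contains every tangent line. This is the second
inequality.

From now on suppose that one of the three integers is at most $1$. Then
$a(Y)\le1$, and Lemma \ref{upper} makes them equal.

{\em Finite dimension.} If $\fg_2\ne0$, the bracket is a nondegenerate
two-form on $T$, and $\dim T\ge4$ since $\ell=3$. For any $x\in T$ this form
is nonzero on $x^\perp$. So $\fg_2$ is spanned by the bracket of two vectors
commuting with $x$, and $[x,\fg_2]=0$. In all cases, then, $\fg_3=0$.
Reversing the grading and the base of $\fh$ exchanges $(T,v,h)$ with
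$(T^*,v^*,-h)$. This preserves the hypotheses and the value of $a$, so
$\dim\fg_{-2}=\dim\fg_2$ and $\fg_{-3}=0$.

{\em Simplicity.} By (c), a nonzero ideal meets $T^*$, $\fg_0$ or $T$. Since
$\fg_0$ acts faithfully on $T$, the ideal meets, and therefore contains, $T$
or $T^*$. So it contains the copy of $\fsl_2$ spanned by $v,h,v^*$. Thus no
nonzero ideal is solvable, and any two nonzero ideals meet. Hence $\fg$ is
simple.

{\em Roots.} The Cartan subalgebra of $\fg_0$ contains $\Id$, so it is a
Cartan subalgebra of $\fg$. Let $\alpha$ be the weight of $v^*$, so that
$\alpha^\vee=-h$. For $k>0$, each root of $\fg_{-k}$ is $k\alpha$ plus a sum
of simple roots of $\fh$. Therefore $\alpha$ completes the base of $\fh$ to a
base of $\fg$, and the grading is by $-m_\alpha$. If $\fg_2=0$, then $\alpha$
is minuscule. Otherwise $-\theta$ is the weight of the line $\fg_2=[v,T^3]$.
On this line $\fh$ acts trivially and $h$ acts by $2-1=1$. So $\theta$
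vanishes on the coroots of $\fh$, and $\theta(\alpha^\vee)=1$.
\end{proof}

\noindent{\bf The variety.} Let $\fg$, $\alpha$ and $Y$ be as in Lemma
\ref{long}, and put $\fn=\fg_{>0}$ and $\fp=\fg_{\le0}$. Let $\omega$ be the
fundamental weight attached to $\alpha$, and $\one\in V_\omega$ a highest
weight vector. Since $\fp$ fixes $[\one]$ and $\fg=\fn\oplus\fp$, the closed
orbit $X\subset\PP V_\omega$ is the closure of $\exp(\fn)[\one]$.

\begin{lemm}\label{module}
The action on $\one$ identifies $V_\omega$ with
$U(\fn)\big/\sum_{y\in\hat Y}U(\fn)y^2$.
\end{lemm}

\begin{proof}
Induce the $\fp$-module $\CC\one$ to $\fg$. The result is a free
$U(\fn)$-module with generator $\one$. Since $h\one=-\one$,
$$v^*v^2\one=-hv\one-vh\one=0.$$
The simple root vectors of $\fh$ also kill $v^2\one$, so it is a highest
weight vector. By PBW, the submodule it generates is
$U(\fn)U(\fg_0)v^2\one=\sum_yU(\fn)y^2\one$. Let $M$ be the quotient by this
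submodule.

The root vectors of the simple roots and of their opposites act nilpotently
on $\one\in M$. They are ad-nilpotent, so they act locally nilpotently on
$M$. Hence the set of weights of $M$ is stable under the Weyl group. It is
bounded above by $\omega$, so it is finite. Thus $M$ is a finite-dimensional
module generated by a highest weight vector, and $M=V_\omega$ by complete
reducibility.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tmin}]
Suppose $\alpha$ is minuscule. Then $\fn=T$ is abelian, and $c(Y)=0$ by
Proposition \ref{key}. Lemma \ref{module} gives $V_\omega=S^\bullet T/J$,
where $J$ is the ideal generated by the squares $y^2$, $y\in\hat Y$. The
variety $X$ is parametrized by $x\mapsto\sum x^k/k!$, whose coordinates of
degree $k$ span $J_k^\perp\subset S^kT^*$.

For $k\ge2$, the space $J_k$ is spanned by the products
$y_1^2y_2\cdots y_{k-1}$ with $y_i\in\hat Y$. Equivalently, it is spanned by
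all monomials of degree $k$ in $k-1$ vectors of $\hat Y$, since such a
monomial has a repeated factor. These monomials have the same span as the
powers $(t_1y_1+\cdots+t_{k-1}y_{k-1})^k$. Hence
\begin{equation}\label{secant}
J_k^\perp=I_k(\sigma_{k-1}(Y)),
\end{equation}
and $X$ is the output of $Y$. By induction on the rank, every minuscule
variety is an output.

Conversely, an admissible input $Y$ is generalized minuscule, by induction on
the number of runs. By Lemma \ref{exist} and Proposition \ref{key}, it comes
from a minuscule root of a simple Lie algebra. We have just shown that its
output is the corresponding minuscule variety.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rules}]
Let $\omega_j^*$ be the highest weight of $V_{\omega_j}^*$. It has the same
norm as $\omega_j$. Since $\zeta_j$ is long, $\mu(h')=(\mu,\omega_j)$ for
every weight $\mu$ of $\fh_j$. The extreme eigenvalues of $h'$ on $T$ are
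therefore
$$e(Y)=\sum d_j(\omega_j,\omega_j),\qquad
e(Y)-\ell(Y)=-\sum d_j(\omega_j^*,\omega_j).$$
This gives rule 1. If $Y$ is not a point, the second number is negative,
because $h'$ is nonzero and traceless. The rest of rule 2 is the
Cauchy--Schwarz inequality with its case of equality.

By Lemma \ref{exist} and Proposition \ref{key}, $c(Y)=0$ is equivalent to
$a(Y)=0$, that is, to $\ell(Y)\le2$. If $c(Y)=1$, then $a(Y)=1$, so
$\ell(Y)=3$. Moreover $H$ preserves the line $\CC\Omega$, hence $\Omega$
itself, so $T$ is self-dual. Conversely, if $\ell(Y)=3$ and $T$ is self-dual,
then $T^3$ is dual to $T^0$, so $a(Y)=1$ and $c(Y)=1$. This proves rule 3.

For the output $X$, the roles of $h'$ and $\fh^-$ are played by $-\Id$ and
$T$. So $\ell(X)$ is the top degree of $S^\bullet T/J$, which is given by
(\ref{secant}). Also
$$-1=\omega(h)=(2-e(Y))\,\omega(\Id)=-(2-e(Y))\,e(X).$$
This proves rule 4. Finally $\zeta_j(\alpha^\vee)=-1$,
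$\alpha(\zeta_j^\vee)=-d_j$, and $\alpha$ is orthogonal to the other simple
roots of $\fh$. This is rule 5.
\end{proof}

\section{Proofs of the adjoint theorems}

\subsection{The fundamental case}

\noindent{\bf Analysis of the adjoint grading.} Suppose $\theta$ is the
fundamental weight attached to $\alpha$. Then $\theta(\alpha^\vee)=1$, so
$\alpha\ne\theta$, and $(\theta,\alpha)=1$ by (\ref{roots}). Hence $\alpha$
is long and $m_\alpha(\beta)=(\theta,\beta)$ for every root $\beta$. By
(\ref{roots}) again, $\dim\fg_2=1$. Lemma \ref{long} and Proposition
\ref{key} show that $\fg$ is an extension of some $Y$ with $c(Y)=1$.
Conversely, by Lemma \ref{exist} and Proposition \ref{key}, every $Y$ with
$c(Y)=1$ arises in this way.

To prove Theorem \ref{tadj}, it remains to show that the output of $Y$ is
defined and is the adjoint variety $X$ of $\fg$.

\medskip\noindent{\bf The adjoint variety.} The form $\Omega$ is
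nondegenerate and $H$-invariant. By Schur's lemma, $T$ has no nonzero
invariant linear or quadratic form. Define $Z\in\fg_2$ by
$[x,x']=2\Omega(x,x')Z$, and write $(x,z)$ for $\exp(x+zZ)$. The group law is
$$(x,z)(x',z')=(x+x',\ z+z'+\Omega(x,x')).$$
Here $V_\omega=\fg$ and $\one$ spans $\fg_{-2}$. Let $W_k$ be the span of the
coordinates of the component of $(x,z)\one$ in $\fg_{k-2}$. Its elements have
degree $k$ when $z$ is given degree two, and $X$ is parametrized by
$W=W_0\oplus\cdots\oplus W_4$.

By Lemma \ref{module}, the first three components are $1\in\CC$, $x\in T$ and
$$zZ+x^2/2\ \in\ \CC Z\oplus S^2T/\langle y^2:y\in\hat Y\rangle.$$
So $W_0=\CC$, $W_1=T^*$ and $W_2=\CC z\oplus I_2(Y)$.

The line $W_4$ is spanned by an $H$-invariant polynomial $F$. Its coefficient
of $z^2$ is nonzero, because $Z$ and $\one$ are opposite root vectors. Its
coefficient of $z$ is an invariant quadratic form, hence zero. So we may take
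$$F=z^2-q(x),$$
where $q$ is an invariant quartic.

The space $W$ is stable under left translations. For each $u\in T$ it
therefore contains
$$\frac{d}{dt}\Big|_{t=0}F(x+tu,\ z+t\Omega(u,x))
=2z\,\Omega(u,x)-\partial_uq(x).$$
These polynomials form a subspace of $W_3$ of dimension $\dim T=\dim\fg_1$,
so they fill $W_3$. After homogenizing, $W$ is the linear system of \S2.2.
The next proposition identifies $q$ and so completes the proof of Theorem
\ref{tadj}.

\begin{prop}
The quartic $q$ is irreducible, satisfies (\ref{norm}), and defines
$\tau(Y)$.
\end{prop}

\begin{proof}
For $y\in\hat Y$ we have $\exp(ty)\one=\one+ty\one$. So the right translate
$F(x+ty,z+t\Omega(x,y))$ has degree at most one in $t$. Take the coefficient
of $t^2$ and polarize. Viewing $q$ as a symmetric four-linear form, we get
$$6\,q(y,y,x,x')=\Omega(y,x)\,\Omega(y,x').$$
In particular $q(y,y,y,\cdot)=0$. For $y,y'\in\hat Y$, expansion now gives
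\begin{equation}\label{chord}
q(y+y')=\Omega(y,y')^2,\qquad
\partial_uq(y+y')=2\,\Omega(y,y')\,\Omega(y-y',u).
\end{equation}
This proves (\ref{norm}) and shows $q\ne0$. Since $H$ is connected and
semisimple, the factors of $q$ are invariant. There are no invariants of
degree one or two, so $q$ is irreducible.

For a curve $y(t)$ in $\hat Y\setminus0$, (\ref{chord}) and (\ref{osc}) give
$$q(y(t)-y(0))=\Omega(y(t),y(0))^2=O(t^6).$$
The coefficient of $t^4$ is $q(\dot y(0))$, so $q$ vanishes on $\tau(Y)$.

For the converse, note that the line $T^3$ is spanned by a lowest weight
vector $w\in\hat Y$. Since $T=U(\fh^+)w$, the tangent space to $\hat Y$ at
$w$ is $T^2\oplus T^3$, which is complementary to the tangent space at $v$.
Hence the addition map $\hat Y\times\hat Y\to T$ is dominant, and
$\sigma_2(Y)=\PP T$. As $Y$ is smooth, a limit of secant lines is a secant or
a tangent line. So every point outside $\tau(Y)$ has the form $[y+y']$ with
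$y,y'\in\hat Y$. By (\ref{chord}), if $q$ vanishes at such a point, then so
does $dq$. Thus the closed set $\tau(Y)$ contains all the smooth points of
the irreducible hypersurface $q=0$, and therefore equals it.
\end{proof}

\subsection{The non-fundamental case}

Rank one is type $A_1$. Suppose that $\fg$ has rank at least two and that
$\theta$ is not fundamental. Let $S$ be the set of simple roots not
orthogonal to $\theta$. By (\ref{roots}), $(\theta,\alpha)=1$ for
$\alpha\in S$, and the only root $\beta$ with $(\theta,\beta)\ge2$ is
$\theta$. If $S$ consisted of one long root, $\theta$ would be fundamental.
This leaves two cases.

\medskip\noindent{\bf First case.} $S$ has at least two elements. Let
$\alpha_1,\dots,\alpha_m$ be a shortest path in the diagram between two of
them. Each partial sum of the $\alpha_i$ has negative product with the next
root, so $\beta=\alpha_1+\cdots+\alpha_m$ is a root. Since
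$(\theta,\beta)\ge2$, we have $\beta=\theta$. So the path is the whole
diagram, and every simple root is minuscule, hence long. The type is $A_m$.

\medskip\noindent{\bf Second case.} $S$ consists of one short root
$\alpha_1$. Let $\alpha_1,\dots,\alpha_m$ be a shortest path to a long simple
root, and put $p=-\alpha_m(\alpha_{m-1}^\vee)\ge2$. The root
$$s_{\alpha_1}\cdots s_{\alpha_{m-1}}(\alpha_m)
=\alpha_m+p(\alpha_1+\cdots+\alpha_{m-1})$$
has product $p$ with $\theta$. So it equals $\theta$, the path is the whole
diagram, and $p=2$. The type is $C_m$.

\medskip

By \S6.1 and \S3.2, the simple Lie algebras with fundamental adjoint
representation are exactly those in the table of \S3.2. We have just seen
that every other one has type $A_m$ or $C_m$, and these types are constructed
in \S3.1. This proves Theorem \ref{tclass}.\qed

\end{document}
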